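\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb}

\newcommand{\rR}{\rho_R}
\newcommand{\rp}{\rho_\phi}
\newcommand{\Gp}{\Gamma_\phi}
\newcommand{\Trh}{T_\text{rh}}
\newcommand{\Tmax}{T_\text{max}}
\newcommand{\Hrh}{H_\text{rh}}
\newcommand{\arh}{a_\text{rh}}
\newcommand{\mdm}{m_\text{DM}}
\newcommand{\ah}{\hat a}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\title{Ultraviolet Freeze-in with a Clustered Inflaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dark matter (DM) production during reheating is usually computed in a homogeneous plasma. However, an inflaton that behaves as matter for long enough collapses into halos. We show that the decays inside a halo sustain a hot spot whose temperature does not redshift. We find an exact solution for the hot spot, and prove a lower bound with the same scaling that holds for any halo shape and any fluid flow. For a DM production rate proportional to $T^n$, we then obtain the boost factor in closed form, for a decay width that is a power of the scale factor. If the mass fraction in old halos falls with time as $t^{-\beta}$, a power-law boost appears for $n>8+4\beta$, independently of the time dependence of the width. The homogeneous threshold is $n>12$ for a constant width, and there is no homogeneous power-law boost when the bath temperature is constant or grows. The exponent $\beta$ is an input: the standard halo mass functions, extrapolated to small masses, give $4/15$ and $2/3$. Hot spots also soften the suppression of DM heavier than the reheating temperature.
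\end{abstract}

\section{Introduction}
The abundance of dark matter (DM) is known at the percent level, $\Omega_\text{DM}h^2\simeq0.12$~\cite{Planck}, but its origin is not. One possibility is that DM never reached equilibrium with the standard model (SM) plasma, and was slowly produced from it by freeze-in~\cite{Hall}. If the two sectors are connected by a non-renormalizable operator, the production rate grows as a high power $T^n$ of the temperature. This is ultraviolet (UV) freeze-in~\cite{Elahi}.

During reheating the plasma can be much hotter than the reheating temperature $\Trh$~\cite{Chung,Giudice}. The effect on UV freeze-in is measured by the boost factor $B$, the ratio of the DM produced during and after reheating. For a matter-like inflaton with a constant decay width, $B$ is a power of the ratio between the maximum temperature $\Tmax$ and $\Trh$ only if $n$ exceeds $n_c=12$~\cite{Garcia}. This critical exponent depends on the equation of state~\cite{BEMU} and on the width, which need not be constant~\cite{Co}. Barman, Bernal, Xu and Zapata~\cite{BBXZ} showed that a width $\Gp\propto a^kT^q$, with $a$ the scale factor, gives $n_c=36/(3+2x)$, where $x$ is a single combination of $k$ and $q$. Later work has covered general power-law backgrounds~\cite{BDL}, the transition to relativistic freeze-out~\cite{Deka}, non-instantaneous thermalization~\cite{Chowdhury} and thermal corrections to the rates~\cite{Drewes}.

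All these calculations take the plasma to be homogeneous. Yet a large boost requires a long reheating era, and during a long matter-like era the inflaton perturbations grow and collapse~\cite{Jedamzik,Easther}. $N$-body simulations confirm that inflaton halos form, and their authors point out that the consequences for reheating remain to be explored~\cite{Eggemeier}. Linear perturbations of the radiation in such an era have been studied~\cite{Erickcek}, also as a source of axion miniclusters~\cite{Angulo}. Local overheating has been considered along the tracks of inflaton decay products~\cite{Asaka}. The closest precedent for our work is the hot spot around an evaporating black hole~\cite{Das,He}, including its effect on out-of-equilibrium processes~\cite{Gunn} and its hydrodynamics~\cite{Vanvlasselaer}. To our knowledge, the thermal DM yield from inflaton halos has not been computed.

In this work we extend the boost factor of Ref.~\cite{BBXZ} to a clustered inflaton. A bound halo does not expand with the Universe, so its decays keep heating the same small volume while the surrounding bath is diluted. We solve for the temperature inside the halo, and prove that the resulting DM production cannot be parametrically reduced by asphericity, shocks or turbulence. Summing over halos gives a new term in the boost factor, with critical exponent
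\begin{equation}
    n_h=8+4\beta\,,
\end{equation}
where the mass fraction in halos of a given density is taken to fall as $t^{-\beta}$. For a constant or growing width, $n_h$ lies below the homogeneous threshold whenever $\beta<1$. We do not derive $\beta$ from first principles, and keep it as a parameter.

The paper is organized as follows. Section~\ref{sec:hom} recalls the homogeneous result. In Section~\ref{sec:halo} we compute the temperature of the plasma in a halo, and in Section~\ref{sec:boost} the resulting DM yield. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:concl} our conclusions.

\section{UV Freeze-in in the Homogeneous Approximation}
\label{sec:hom}
We consider a DM production rate density
\begin{equation}\label{eq:gamma}
    \gamma(T)=\frac{T^n}{\Lambda^{n-4}}\,,\qquad n\geq6\,,
\end{equation}
valid for $\mdm\ll T<\Lambda$. The radiation energy density is $\rR=\sigma T^4$, with $\sigma=\pi^2g_\star/30$ and constant $g_\star$. We write $\ah\equiv a/\arh$, where $\arh$ marks the end of reheating, and put a bar on homogeneous quantities.

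We follow the conventions of Ref.~\cite{BBXZ}. During reheating $\bar\rho_\phi=3M_P^2H^2$ and $H=\Hrh\,\ah^{-3/2}$, with $M_P$ the reduced Planck mass. The Hubble rate at the end of inflation is $H_I$, and $\sigma\Trh^4=3M_P^2\Hrh^2$. Along the homogeneous solution, a width $\Gp\propto a^kT^q$ with $q<4$ gives
\begin{equation}\label{eq:width}
    \Gp=\frac{5-2x}{2}\,\Hrh\,\ah^{-x}\,,\qquad
    \bar T^4=\Trh^4\,\ah^{-x-3/2}\,,\qquad
    x\equiv\frac{3q-8k}{2\,(4-q)}\,.
\end{equation}
Since $\bar\rho_R/\bar\rho_\phi=\ah^{3/2-x}$, inflaton domination requires $x<3/2$ (see also Ref.~\cite{BDL}), which we assume.

It is convenient to write the comoving DM number as
\begin{equation}\label{eq:W}
    N=\int dt\,a^3\,\langle\gamma(T)\rangle\equiv\frac{\arh^3}{\Hrh}\int\frac{dT}{T}\,W(T)\,\gamma(T)\,,
\end{equation}
where the brackets denote a spatial average. The function $W$ measures the spacetime volume at temperature $T$. After reheating $W=(\Trh/T)^5$, so that this era produces
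\begin{equation}\label{eq:N0}
    N_0=\frac{\arh^3}{\Hrh}\,\frac{\gamma(\Trh)}{n-5}\,.
\end{equation}
During reheating, for $x>-3/2$, Eq.~\eqref{eq:width} gives
\begin{equation}\label{eq:Wbar}
    \bar W(T)=\frac{2n_c}{9}\left(\frac{\Trh}{T}\right)^{n_c},\qquad n_c=\frac{36}{3+2x}\,,
\end{equation}
up to $\Tmax\simeq\Trh\,(H_I/\Hrh)^{3/n_c}$. Dividing the corresponding DM number by $N_0$, one recovers the boost factor of Ref.~\cite{BBXZ},
\begin{equation}\label{eq:Bbar}
    \bar B\simeq\frac{2n_c}{9}\,(n-5)\times
    \begin{dcases}
        \frac{1}{n-n_c}\left(\frac{\Tmax}{\Trh}\right)^{n-n_c}&\text{for }n>n_c\,,\\
        \ln\frac{\Tmax}{\Trh}&\text{for }n=n_c\,,\\
        \frac{1}{n_c-n}&\text{for }n<n_c\,.
    \end{dcases}
\end{equation}
For $x\leq-3/2$ the bath is never hotter than $\Trh$, and $\bar B\simeq8(n-5)/[36-n(3+2x)]$ has no power-law enhancement for any $n$.

\section{Reheating with a Clustered Inflaton}
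\label{sec:halo}
Until Section~\ref{sec:q} we take the width to be the same at every point, that is, $q=0$ and $k=-x$. This covers all values of $x$. Since the stress tensor of radiation is traceless, the volume average of its energy equation is then the homogeneous one. At leading order in the peculiar velocities, clustering therefore leaves $\Trh$ and the final entropy unchanged.

\subsection{Inflaton Halos}
\label{sec:pop}
We describe a halo of mass $M$ and radius $R$ by a velocity $v$ and a rate $H_c$, defined by
\begin{equation}\label{eq:halo}
    \frac{GM}{R}=v^2\,,\qquad\frac{GM}{R^3}=9\pi^2H_c^2\,,\qquad G=\frac{1}{8\pi M_P^2}\,.
\end{equation}
In the spherical collapse model, where a halo forms with $18\pi^2$ times the mean density, $H_c$ is the Hubble rate at collapse. For scale-invariant primordial perturbations $v$ is the same for all halos, so that $M\propto1/H_c$, and $v^2$ is a few times the amplitude of the curvature perturbation. The amplitude measured in the cosmic microwave background, $5\times10^{-5}$, gives $v\simeq10^{-2}$. We use this value in numerical examples, although the small-scale amplitude is model dependent and can be lower.

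Halos merge, so the fraction $f$ of the inflaton mass that remains in old halos decreases with time. Self-similarity makes it a function of $H/H_c$, which we parametrize as
\begin{equation}\label{eq:f}
    \frac{df}{d\ln H_c}=f_0\left(\frac{H}{H_c}\right)^\beta\qquad\text{for }H\ll H_c\,.
\end{equation}
If no halo is ever destroyed, $\beta=0$. If merging is so efficient that each typical halo, of mass proportional to $1/H$, retains a single old core, then $\beta=1$.

The standard mass functions lie between these limits. The peak height of a halo is $\nu=(H/H_c)^{2/3}$, and halos with $\nu\ll1$ were assembled when their own mass scale became nonlinear~\cite{Lacey}. At small $\nu$, the Press--Schechter (PS) function~\cite{PS} is $df/d\ln\nu\simeq\sqrt{2/\pi}\,\nu$, and the Sheth--Tormen (ST) function~\cite{ST} is $df/d\ln\nu\simeq0.24\,\nu^{2/5}$. Hence
\begin{equation}\label{eq:PSST}
    (\beta,\,f_0)\simeq
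    \begin{dcases}
        (2/3,\ 0.53)&\text{for PS}\,,\\
        (4/15,\ 0.16)&\text{for ST}\,.
    \end{dcases}
\end{equation}
Both omit the halos that survive inside larger ones, which would increase $f$. The PS description agrees with simulations of inflaton halos over the first few $e$-folds of nonlinear growth~\cite{Eggemeier}. We will need much smaller values of $\nu$ than have been simulated, so Eq.~\eqref{eq:PSST} is an extrapolation.

\subsection{Temperature Profile of a Halo}
\label{sec:wind}
Since $v\ll1$ and $HR\ll1$, gravity, the expansion and the motion of the inflatons can be neglected in the dynamics of the plasma near a halo. We assume local thermal equilibrium, and return to this condition in Section~\ref{sec:valid}. For a fluid with four-velocity $(u^0,\mathbf u)$, the energy density, energy flux and stress are
\begin{equation}
    e=\rR\left(1+\tfrac43|\mathbf u|^2\right),\qquad
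    \mathbf F=\tfrac43\rR\,u^0\mathbf u\,,\qquad
    \Pi_{ij}=\tfrac43\rR\,u_iu_j+\tfrac13\rR\,\delta_{ij}\,.
\end{equation}
The decays inject energy at the rate $Q=\Gp\rp$, and no momentum, so that
\begin{equation}\label{eq:euler}
    \partial_te+\nabla\cdot\mathbf F=Q\,,\qquad\partial_tF_i+\partial_j\Pi_{ij}=0\,.
\end{equation}

The light-crossing time $R$ is much shorter than the time over which the halo evolves, so we look for a stationary radial flow. This is a relativistic version of the Chevalier--Clegg wind~\cite{Chevalier}. Equation~\eqref{eq:euler} becomes
\begin{equation}\label{eq:steady}
    \frac{16\pi}{3}\,r^2\rR\,u\sqrt{1+u^2}=L(r)\,,\qquad
    \frac{4}{r^2}\frac{d}{dr}\left(r^2\rR\,u^2\right)+\frac{d\rR}{dr}=0\,,
\end{equation}
where $L(r)$ is the power injected inside the radius $r$. Let $y=r/R$ and try $u=y/2$. The second equation reduces to $(1+y^2)\,d\rR/dy=-4y\,\rR$, and therefore
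\begin{equation}\label{eq:profile}
    T=\frac{T_0}{\sqrt{1+y^2}}\,.
\end{equation}
The first equation then gives
\begin{equation}\label{eq:T0}
    L(r)=L\,\frac{y^3\sqrt{4+y^2}}{(1+y^2)^2}\,,\qquad
    \sigma T_0^4=\frac{3L}{4\pi R^2}\,,
\end{equation}
with $L=\Gp M$ the total luminosity. Differentiating $L(r)$, we see that this is an exact solution for the halo profile
\begin{equation}\label{eq:rhophi}
    \rp=\frac{3M}{\pi R^3}\,\frac{1}{\sqrt{4+y^2}\,(1+y^2)^3}\,,
\end{equation}
which has a flat core and $56\%$ of its mass inside $R$.

The flow is regular at the origin and becomes supersonic at $y=\sqrt2$. Farther out it approaches the usual fireball, with $u\propto r$ and $T\propto1/r$~\cite{Paczynski}. It ends in a shock where its ram pressure equals the ambient pressure, at $y\sim(T_0/\bar T)^2$. For $T_0\gg\bar T$ the shock lies far beyond the sonic point, so the ambient bath does not affect the hot spot. The DM production rate of the halo is
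\begin{equation}\label{eq:rate}
    \int d^3x\,\gamma=4\pi R^3\,I_n\,\gamma(T_0)\,,\qquad
    I_n\equiv\int_0^\infty\frac{y^2\,dy}{(1+y^2)^{n/2}}=\frac{\sqrt\pi}{4}\,\frac{\Gamma\left(\frac{n-3}{2}\right)}{\Gamma\left(\frac n2\right)}\,.
\end{equation}

\subsection{A Lower Bound for General Flows}
\label{sec:bound}
Real halos are not spherical, and the flow need not be stationary or smooth. We now show that the scaling $R^3T_0^n$ in Eq.~\eqref{eq:rate} survives as a lower bound. The bound does not follow from the energy flux alone, because a cold plasma with a large Lorentz factor can carry a large flux. We also need the second law. Contracting Eq.~\eqref{eq:euler} with the four-velocity, and allowing for shocks, gives
\begin{equation}\label{eq:entropy}
    \partial_t(s\,u^0)+\nabla\cdot(s\,\mathbf u)\geq\frac{Q\,u^0}{T}\,,\qquad s=\tfrac43\sigma T^3\,.
\end{equation}

Consider an isolated source $Q(t,\mathbf x)\geq0$ of any shape, contained in a ball of radius $R$ and volume $V$. Let $[\,\cdot\,]$ denote the average over a time $\Delta t$, and define
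\begin{equation}
    L=\Big[\int Q\Big]\,,\qquad\eta=\frac{L^2}{V\left[\int Q^2\right]}\leq1\,,
\end{equation}
so that $\eta=1$ for a constant, uniform source. Define $T_0$ by Eq.~\eqref{eq:T0}. Then every solution of Eqs.~\eqref{eq:euler} and~\eqref{eq:entropy} with finite initial energy $E_0$ satisfies, in the limit $\Delta t\to\infty$ at fixed $L$ and $\eta$,
\begin{equation}\label{eq:bound}
    \Big[\int d^3x\,T^n\Big]\geq\frac{4\pi}{3}\left(\frac{7R}{5}\right)^3\left(\frac{\eta}{22}\right)^{n/4}T_0^n\qquad\text{for all }n\geq2\,.
\end{equation}

The proof has three steps. Fix a radius $b>R$, and let $V_b$ be the volume of the corresponding ball.

First, we bound the energy near the halo, using a multiplier of the type introduced by Morawetz~\cite{Morawetz}. Let $\boldsymbol\xi=\mathbf x/\max(r,b)$. The matrix $\partial_j\xi_i$ equals $\delta_{ij}/b$ for $r<b$, and is positive semidefinite for $r>b$. The stress $\Pi_{ij}$ is positive semidefinite and has trace $e$. The momentum equation therefore gives
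\begin{equation}
    \frac{d}{dt}\int\mathbf F\cdot\boldsymbol\xi=\int\Pi_{ij}\,\partial_j\xi_i\geq\frac1b\int_{r<b}e\,.
\end{equation}
Since $|\mathbf F|\leq e$ and $|\boldsymbol\xi|\leq1$, the integral $\int\mathbf F\cdot\boldsymbol\xi$ is bounded in modulus by the total energy, which grows from $E_0$ to $E_0+L\Delta t$. Integrating in time and letting $\Delta t\to\infty$,
\begin{equation}\label{eq:step1}
    \Big[\int_{r<b}e\Big]\leq b\,L\,.
\end{equation}

Second, we require that the entropy produced in the halo be carried away. Multiply Eq.~\eqref{eq:entropy} by the function that equals $1$ for $r<R$, falls linearly to $0$ at $r=b$, and vanishes beyond. From $e\geq\rR\,(u^0)^2$ we have $s\,u^0\leq\frac43\sigma^{1/4}e^{3/4}$. By H\"older's inequality, the entropy in the ball thus grows at most as $\Delta t^{3/4}$, and drops out of the time average. From $e\geq\frac43\rR|\mathbf u|^2$ we have $s|\mathbf u|\leq\sqrt{4\sigma/3}\;T\sqrt e$. Using $u^0\geq1$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:step1},
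\begin{equation}\label{eq:step2}
    \Big[\int\frac QT\Big]\leq\frac{1}{b-R}\Big[\int_{R<r<b}s\,|\mathbf u|\Big]\leq\frac{1}{b-R}\sqrt{\frac{4\sigma\,b\,L\,K_\text{out}}{3}}\,.
\end{equation}
Here $K_\text{out}$ is $[\int T^2]$ over the shell $R<r<b$, and we write $K_\text{in}$ for the same quantity over $r<R$.

Third, two more applications of the Cauchy--Schwarz inequality give
\begin{equation}
    L^2\leq\Big[\int QT\Big]\Big[\int\frac QT\Big]\leq L\sqrt{\frac{K_\text{in}}{\eta V}}\;\Big[\int\frac QT\Big]\,.
\end{equation}
We insert Eq.~\eqref{eq:step2} and use $2\sqrt{K_\text{in}K_\text{out}}\leq K_\text{in}+K_\text{out}$. Since $LR/V=\sigma T_0^4$, the result is
\begin{equation}
    \left(\frac{K_\text{in}+K_\text{out}}{V_b}\right)^2\geq3\,\eta\left(\frac bR-1\right)^2\left(\frac Rb\right)^7T_0^4\,.
\end{equation}
For $b=7R/5$ the right-hand side exceeds $\eta\,T_0^4/22$. The left-hand side is the square of the mean of $T^2$ over the ball, so Jensen's inequality gives Eq.~\eqref{eq:bound}.

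Thus, for an isolated halo of any fixed shape, the DM production rate is at least that of Eq.~\eqref{eq:rate} with $I_n$ replaced by $\frac13(7/5)^3(\eta/22)^{n/4}$. In what follows we use the exact solution for the coefficients.

\subsection{Time Evolution and Range of Validity}
\label{sec:valid}
The decays reduce the mass of a halo by a factor $e^{-\tau}$, where
\begin{equation}\label{eq:tau}
    \tau\equiv\int\Gp\,dt=\frac{5-2x}{3-2x}\,\ah^{3/2-x}\,.
\end{equation}
For $H_c\gg\Hrh$ this loss is slow compared with the orbital motion. The halo then expands homologously with $R\propto1/M$~\cite{Hills}, so that $M/R^2\propto e^{-3\tau}$. We let $v$ and $H_c$ denote the values before mass loss. Equations~\eqref{eq:width}, \eqref{eq:halo} and~\eqref{eq:T0} give
\begin{equation}\label{eq:T0a}
    T_0^4=\Trh^4\,c\,X\,\ah^{-x}\,e^{-3\tau}\,,\qquad
    X\equiv\frac{H_c}{\Hrh}\,,\qquad c\equiv3\pi\,(5-2x)\,v\,.
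\end{equation}
For $\tau\ll1$ this reads $(T_0/\bar T)^4=c\,H_c/H$. With $c\simeq0.47$ for $x=0$, a halo becomes hotter than the bath soon after it forms, and the contrast keeps growing.

We only count halos up to a maximal rate $H_c=H_*$, and define
\begin{equation}
    T_*\equiv\Trh\left(c\,\frac{H_*}{\Hrh}\right)^{1/4}.
\end{equation}
For a constant width, $T_*$ is the central temperature of the densest halos. Three conditions limit it.
\begin{itemize}
    \item[$i)$] The halos must have formed. Collapse requires a growth of the scale factor by about $10^5$, so $H_*\lesssim10^{-8}H_I$.
    \item[$ii)$] The decay products must thermalize inside the halo. For an inflaton of mass $m_\phi$ and a gauge coupling $\alpha$, their stopping length is $\ell\sim(\alpha^2T)^{-1}\sqrt{m_\phi/T}$~\cite{Harigaya}. For $x=0$ one has $R=5v^2\Hrh^{-1}(\Trh/T_*)^4$, and with $g_\star=106.75$ the condition $R\gtrsim\ell$ becomes
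    \begin{equation}\label{eq:therm}
        \frac{T_*}{\Trh}\lesssim10^5\left(\frac{v}{10^{-2}}\,\frac{\alpha}{0.1}\right)^{4/5}\left(\frac{\text{GeV}^2}{m_\phi\Trh}\right)^{1/5}.
    \end{equation}
    \item[$iii)$] Freeze-in must apply. This requires $T_*<\Lambda$ and $\gamma(T_*)\,R\ll T_*^3$, so that the DM leaves the halo without reaching equilibrium.
\end{itemize}
As in Ref.~\cite{BBXZ}, we compute only the thermal yield. Collisions of the decay products before they thermalize~\cite{HKMY} give an additional contribution, which can be larger.

\section{UV Freeze-in with a Clustered Inflaton}
\label{sec:boost}
The hot spots fill a small fraction of space and hold a small fraction of the radiation energy. Their DM production therefore adds to that of the diffuse bath, and the total yield is
\begin{equation}
    Y=Y_0\left(1+\bar B+B_h\right),\qquad B_h\equiv\frac{N_h}{N_0}\,,
\end{equation}
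where $Y_0$ is the yield in the sudden decay approximation and $N_h$ is the comoving DM number produced in halos.

The number density of halos is $df\,\bar\rho_\phi/M$, with both $\bar\rho_\phi$ and $M$ evaluated without decays. By Eq.~\eqref{eq:halo}, its product with $4\pi R^3$ is $df\,e^{3\tau}H^2/(6\pi^2H_c^2)$. Inserting Eq.~\eqref{eq:f}, we obtain
\begin{equation}\label{eq:master}
    N_h=\frac{\arh^3}{\Hrh}\,\frac{f_0}{6\pi^2}\int^{H_*/\Hrh}\!\frac{dX}{X^{3+\beta}}\int_{X^{-2/3}}\frac{d\ah}{\ah}\,\ah^{\frac32(1-\beta)}\,e^{3\tau}\int_0^\infty dy\,y^2\,\gamma(T)\,,
\end{equation}
with $T$ given by Eqs.~\eqref{eq:profile} and~\eqref{eq:T0a}. The time integral starts at collapse, and the integral over $X$ starts at $X\sim1/c$, below which the halos never become hot.

For the rate in Eq.~\eqref{eq:gamma} the integrals factorize. The one over $y$ gives $I_n$. The one over time is
\begin{equation}\label{eq:Jdef}
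    J_n\equiv\int\frac{d\ah}{\ah}\,\ah^{\frac32(1-\beta)-\frac{nx}{4}}\,e^{-\frac34(n-4)\,\tau}\,,
\end{equation}
and its behavior is set by the sign of
\begin{equation}
    \epsilon_n\equiv\frac{6\,(1-\beta)-n\,x}{2\,(3-2x)}\,.
\end{equation}
If $\epsilon_n<0$, the production is concentrated just after collapse. Then $B_h\propto(H_*/\Hrh)^{n(3+2x)/12-3}$ whenever this exponent is positive, which is the homogeneous power with $H_I$ replaced by the smaller $H_*$.

The new regime is $\epsilon_n>0$, which includes all $x\leq0$ when $\beta<1$. For $X\gg1$ the lower limit in Eq.~\eqref{eq:Jdef} can be sent to zero, and using $\tau$ as the variable gives
\begin{equation}\label{eq:J}
    J_n=\frac{2\,\Gamma(\epsilon_n)}{3-2x}\left[\frac{4\,(3-2x)}{3\,(n-4)\,(5-2x)}\right]^{\epsilon_n}.
\end{equation}
The integral is dominated by $\tau\lesssim4\epsilon_n/[3(n-4)]$, which is $(1-\beta)/6$ for $x=0$ and $n=12$. The use of matter-like expansion is therefore adequate.

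In the remaining integral we set $\theta=(cX)^{1/4}$. Dividing by Eq.~\eqref{eq:N0} gives $B_h=(n-5)\,\cA_n\int d\theta\,\theta^{\,n-n_h-1}$, where $\theta$ runs from about $1$ to $T_*/\Trh$, and
\begin{equation}\label{eq:A}
    n_h=8+4\beta\,,\qquad\cA_n\equiv\frac{2f_0}{3\pi^2}\,c^{2+\beta}\,I_n\,J_n\,.
\end{equation}
For $T_*\gg\Trh$, the boost factor from halos is thus
\begin{equation}\label{eq:Bh}
    B_h\simeq(n-5)\,\cA_n\times
    \begin{dcases}
        \frac{1}{n-n_h}\left(\frac{T_*}{\Trh}\right)^{n-n_h}&\text{for }n>n_h\,,\\
        \ln\frac{T_*}{\Trh}&\text{for }n=n_h\,,\\
        \mathcal O(1)&\text{for }n<n_h\,.
    \end{dcases}
\end{equation}
This is our main result. It has the form of Eq.~\eqref{eq:Bbar}, with a small coefficient $\cA_n\propto v^{2+\beta}$ and a critical exponent that does not depend on $x$. For $x>-3/2$, the condition $\epsilon_n>0$ at $n=n_h$ is equivalent to $n_h<n_c$. The threshold for a power-law boost is therefore
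\begin{equation}\label{eq:threshold}
    n>
    \begin{dcases}
        8+4\beta&\text{for }x<\frac{3\,(1-\beta)}{2\,(2+\beta)}\,,\\
        \frac{36}{3+2x}&\text{otherwise}\,.
    \end{dcases}
\end{equation}

The origin of the new exponent is simple for a constant width. The bath has temperature $T$ when $H\propto T^4$. It stays there for a time $1/H$, and the physical volume of a comoving region is then proportional to $H^{-2}$. This gives $W\propto H^{-3}\propto T^{-12}$. A halo with $H_c\propto T^4$ keeps the volume it had at collapse, but stays hot for the whole inflaton lifetime. This gives $W\propto f\,H_c^{-2}\propto T^{-8-4\beta}$.

We finally turn to heavy DM, with $\Trh\ll\mdm\ll T_*$, and assume the first case of Eq.~\eqref{eq:threshold}. In Eq.~\eqref{eq:master} we trade $X$ for $T$ at fixed $\ah$ and $y$, using
\begin{equation}
    \frac{dX}{X^{3+\beta}}=4\left[\frac{c\,\ah^{-x}\,e^{-3\tau}}{(1+y^2)^2}\right]^{2+\beta}\left(\frac{\Trh}{T}\right)^{n_h}\frac{dT}{T}\,.
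\end{equation}
The integrals over $y$ and $\ah$ are then $I_n$ and $J_n$ at $n=n_h$. The halo contribution to the function $W$ of Eq.~\eqref{eq:W} is
\begin{equation}\label{eq:Wh}
    W_h(T)\simeq\cA_{n_h}\left(\frac{\Trh}{T}\right)^{n_h}\qquad\text{for }\Trh\ll T\ll T_*\,.
\end{equation}
This expression applies to any thermal rate $\gamma(T)$. Cutting Eq.~\eqref{eq:gamma} off at $T=\mdm$, as in Ref.~\cite{BBXZ}, we find for $n<n_h$ and $-3/2<x$
\begin{equation}\label{eq:heavy}
    \frac{N_h}{\bar N}\simeq\frac{9\,\cA_{n_h}}{2\,n_c}\,\frac{n_c-n}{n_h-n}\left(\frac{\mdm}{\Trh}\right)^{n_c-n_h}.
\end{equation}
Heavy DM is thus enhanced by a power law even for operators of low dimension. For $n>n_h$ the production in halos is dominated by $T\sim T_*$, so the mass plays no role and the halo yield is again $B_hY_0$.

\section{Scenarios with a Clustered Inflaton}
\label{sec:examples}
As a benchmark we take $v=10^{-2}$, $\Trh=100$~GeV, $T_*=10^5$~GeV, $m_\phi=10^7$~GeV and $H_I=3\times10^6$~GeV. For $x=0$ this corresponds to $H_*\simeq0.03$~GeV and $R/\ell\simeq4$, in agreement with conditions $i)$ and $ii)$. The de Broglie wavelength of the inflaton is much smaller than the halos, since $m_\phi vR\simeq4\times10^3$. Table~\ref{tab} lists the values of Eqs.~\eqref{eq:Bbar} and~\eqref{eq:Bh}. The PS and ST entries use the mass functions down to $\nu\sim10^{-8}$, and their difference illustrates the uncertainty of this extrapolation.

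\begin{table}[h]
\centering
\begin{tabular}{l|c|cc|cc}
 & & \multicolumn{2}{c|}{$x=0$} & \multicolumn{2}{c}{$x=-3/2$}\\
 & $n_h$ & $n=10$ & $n=12$ & $n=12$ & $n=14$\\ \hline
$\bar B$, homogeneous & & $7$ & $2\times10^2$ & $1.6$ & $2$\\
$B_h$, PS & $10.67$ & $\ll1$ & $9$ & $0.4$ & $6\times10^4$\\
$B_h$, ST & $9.07$ & $0.08$ & $2\times10^4$ & $2\times10^3$ & $6\times10^8$\\
$B_h/f_0$, $\beta=0$ & $8$ & $2\times10^2$ & $8\times10^7$ & $2\times10^7$ & $4\times10^{12}$
\end{tabular}
\caption{Boost factors for the benchmark, with $T_*/\Trh=10^3$.}
\label{tab}
\end{table}

\subsection{Constant Decay Width}
For $x=0$, the homogeneous boost at $n=12$ is logarithmic. Halos turn it into the power $(T_*/\Trh)^{4(1-\beta)}$. With the ST function the halo term exceeds the homogeneous one by two orders of magnitude, while with the PS function it is still subdominant at this benchmark. In the ST case, DM with $\mdm=1$~TeV has the observed abundance, $\mdm Y\simeq4.3\times10^{-10}$~GeV, for $\Lambda\simeq6\times10^5$~GeV. Then $\gamma(T_*)R/T_*^3\simeq4\times10^{-3}$, so condition $iii)$ also holds. Gravitational production from the bath has $n=8$, and for light DM it receives only a small correction.

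For heavy DM with a constant cross section ($n=6$), Eq.~\eqref{eq:heavy} modifies the known scaling of the abundance~\cite{Chung},
\begin{equation}
    \Omega_\text{DM}\propto\mdm^2\left(\frac{\Trh}{\mdm}\right)^7\quad\longrightarrow\quad\Omega_\text{DM}\propto\mdm^2\left(\frac{\Trh}{\mdm}\right)^{3+4\beta}.
\end{equation}
We find $\cA_{n_h}\simeq3.2\times10^{-5}$ for ST and $2.3\times10^{-4}$ for PS. Comparing Eqs.~\eqref{eq:Wbar} and~\eqref{eq:Wh}, halos dominate the thermal production above $T\simeq50\,\Trh$ and $T\simeq10^3\,\Trh$, respectively, provided these temperatures are below $T_*$. By Eq.~\eqref{eq:therm}, this range is small or absent for $m_\phi\sim10^{13}$~GeV. The effect is most relevant for a light inflaton or modulus.

\subsection{Constant Bath Temperature}
For $x=-3/2$ the bath stays at $\Trh$ throughout reheating, and $\bar B=\frac29(n-5)$~\cite{BBXZ}. The halos instead heat up as $T_0\propto a^{3/8}$, until mass loss sets in. Every operator with $n>n_h$ then has a power-law boost. For $n=14$ the halos dominate by more than four orders of magnitude even with the PS function. Moreover, the thermal yield of DM with $\Trh\ll\mdm\ll T_*$ is exponentially small in the homogeneous bath, whereas by Eq.~\eqref{eq:Wh} it is suppressed only by a power of the mass. The same conclusions hold for $x<-3/2$.

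\subsection{Temperature-dependent Decay Width}
\label{sec:q}
If $\Gp\propto a^kT^q$ with $0<q<4$, the width responds to the local temperature. The wind of Section~\ref{sec:wind} depends only on $Q$, so it remains an exact solution, now for the profile
\begin{equation}
    \rp=\frac{Q}{\Gp}\propto(4+y^2)^{-1/2}\,(1+y^2)^{q/2-3}\,,
\end{equation}
whose mass is finite for $q<4$. The mass loss is no longer uniform, and we give only a scaling estimate of the yield. We assume $f\ll1$, so that the halos do not change $\Trh$.

Equation~\eqref{eq:T0} now gives $(T_0/\Trh)^{4-q}\propto X\ah^k$. Let $D\equiv12-3q+8k$. Then $\Gp(T_0)/H\propto X^{q/(4-q)}\,\ah^{D/(8-2q)}$, and the halo starts to lose its mass when
\begin{equation}
    \ah^{3/2}\propto X^{-3q/D}\,,\qquad\frac{T_0}{\Trh}\propto X^{(3+2k)/D}\,.
\end{equation}
The condition $x<3/2$ implies $D>3q$ and $3+2k>0$, so this happens well after collapse for large $X$. The preceding Hubble time contributes $W_h\propto f\,\ah^{3/2}X^{-2}$, with $f\propto(X\ah^{3/2})^{-\beta}$. Eliminating $X$ in favor of $T_0$ gives $W_h\propto T_0^{-n_h}$, with
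\begin{equation}
    n_h=8+4\beta-\frac{3q\,(1+2\beta)}{3+2k}\,.
\end{equation}
Unlike $n_c$, this exponent is not a function of $x$ alone. For example, $\Gp\propto T$ and $\Gp\propto a^{-1/2}$ both have $n_c=9$, but they have $n_h=7+2\beta$ and $n_h=8+4\beta$, respectively. In the first case, the estimate indicates a power-law boost of gravitational freeze-in for $\beta<1/2$.

\section{Conclusions}
\label{sec:concl}
During a long matter-like reheating era, the temperature relevant for UV freeze-in need not be that of the homogeneous bath. An inflaton halo sustains a hot spot with $\sigma T_0^4=3\Gp M/(4\pi R^2)$. We derived this from an exact wind solution, and showed from energy and momentum conservation and the second law that the same scaling bounds the DM production from below for general flows.

Summing over halos gives the boost factor in Eq.~\eqref{eq:Bh}. Its critical exponent, $8+4\beta$, replaces $36/(3+2x)$ whenever it is the smaller of the two, and it also applies to growing widths for which the homogeneous calculation gives no power-law boost. The same hot spots enhance the thermal production of DM heavier than $\Trh$.

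The size of the effect depends on how many of the earliest halos survive, which we have parametrized and not computed. Both standard mass functions give $\beta<1$, but they have not been tested at the small masses required. Measuring $\beta$ and $f_0$ in scale-free $N$-body simulations, with subhalos included, would remove the main uncertainty in Eq.~\eqref{eq:Bh}.

\end{document}
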